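\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\genby}[1]{\langle #1\rangle}
\DeclareMathOperator{\D}{\mathsf{D}}
\DeclareMathOperator{\Ho}{\mathsf{H}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Formality of $\IP$-objects by killing cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

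\begin{abstract}
We give a short proof of the theorem of Hochenegger and Krug that $\IP$-objects and trees of $\IP$-objects have formal derived endomorphism algebras. It needs no Hochschild cohomology, $A_\infty$-algebras or bimodule resolutions: we build a free model by killing cocycles and send the added generators to zero. The proof covers trees of $\IP^n[k]$-objects for all $k\ge2$, except for $(n,k)=(1,2)$, where intrinsic formality is known to fail.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An object $E$ of a dg-enhanced triangulated category has a graded endomorphism algebra $\End^*(E)$, which is the cohomology of a dg-algebra $\End^\bullet(E)$. The first is usually the one we can compute, but it is the second that determines the thick subcategory $\genby{E}$ generated by $E$; see Keller \cite{Keller}. The difference disappears when $\End^*(E)$ is \emph{intrinsically formal}, that is, quasi-isomorphic to every dg-algebra of which it is the cohomology.

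Hochenegger and Krug \cite{HK} established this property for the $\IP$-objects of Huybrechts and Thomas \cite{HT}, and for trees of them. Following \cite{HK}, call $P$ a \emph{$\IP^n[k]$-like object} if $\End^*(P)\cong\kk[t]/t^{n+1}$ with $\deg t=k$, and a \emph{$\IP^n[k]$-object} if it is also Calabi--Yau. For $n=1$ these are the spherelike and the spherical objects.

\begin{theoremalpha}[{\cite[Thm.~A and Lem.~2.8]{HK}}]\label{main:single}
For $n,k\ge1$, the algebra $A=\kk[t]/t^{n+1}$ with $\deg t=k$ is intrinsically formal. Hence $\genby{P}\cong\D(A)^c$ for every $\IP^n[k]$-like object $P$.
\end{theoremalpha}

Objects $P_1,\dots,P_m$ indexed by the vertices of a tree $Q$ are said to \emph{form the tree $Q$} if, for $i\ne j$, the space $\Hom^*(P_i,P_j)$ has dimension one when $i,j$ are adjacent and vanishes when they are not.

\begin{theoremalpha}\label{main:tree}
Let $P_1,\dots,P_m$ be $\IP^n[k]$-objects forming a tree $Q$, with $k\ge2$ and $nk\ge3$. Then $A=\End^*(\bigoplus_iP_i)$ is intrinsically formal and
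\[
\genby{P_1,\dots,P_m}\cong\D(A)^c .
\]
Up to equivalence, this category is determined by $Q$, $n$ and $k$.
\end{theoremalpha}

This contains \cite[Thm.~B]{HK}, where $n$ is even or else $n=1$ and $k\ge4$. It also contains \cite[Cor.~4.7]{HK}, which for $n\ge2$ asks that $nk$ be even and $\gcd(k,nk/2)>1$. Those conditions exclude, for instance, $\IP^n[2]$-objects with $n$ odd. The pair $(n,k)=(1,2)$ has to be left out. There $A$ is, after shifting the objects, the zigzag algebra of $Q$, and this is not intrinsically formal unless $Q$ is a Dynkin diagram; see \cite{EL} and \cite[Thm.~1.1]{LW}.

The earlier proofs that we know go through Kadeishvili's criterion \cite{Kadeishvili}, which asks for the vanishing of an infinite series of Hochschild cohomology groups. Seidel and Thomas \cite{ST} applied it to chains of spherical objects; for a recent degree argument on Hochschild cochains of spherical configurations, see \cite{Kim}. For large $n$ the relevant cochains no longer vanish, and one needs a smaller resolution. In \cite{HK} this is a periodic resolution for a single object, and a graded version of the minimal resolution of Butler and King \cite{BK} for trees. Bonfert \cite[Prop.~2.3]{Bonfert} extends Theorem~\ref{main:single} to all $k\in\IZ$, again by means of a bimodule resolution.

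We work directly with a dg-algebra $B$ whose cohomology is $A$. We lift the generators of $A$ to cocycles, and add further generators to kill the unwanted cohomology. This gives a free model $F\to B$. Any product involving an added generator has a degree too large to be seen by $A$, and so sending the added generators to zero is a quasi-isomorphism $F\to A$.

The ingredients are classical. Killing cocycles goes back to Tate \cite{Tate} and Sullivan \cite{Sullivan}, and sending the non-closed generators to zero is the formality criterion of Deligne, Griffiths, Morgan and Sullivan \cite[Thm.~4.1]{DGMS}. The closest argument we know is M\u{a}cinic's proof that a $q$-formal space without cohomology above degree $q+1$ is formal \cite[Lem.~3.5 and Prop.~3.6]{Macinic}, which builds on work of Papadima. What we add is a separate degree bound for each pair of objects. A single bound would not do: the relations between two adjacent objects can lie far below the top degree of $A$, but they lie above the degree of $\Hom^*(P_i,P_j)$.

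Section~\ref{sec:prelim} contains conventions and two standard facts. The argument just outlined is carried out in Section~\ref{sec:criterion}, and applied to single objects in Section~\ref{sec:single} and to configurations in Section~\ref{sec:config}. There we also recover the results of \cite{HK} for arbitrary graphs, except for one case of \cite[Prop.~4.4]{HK}, to which we give a counterexample. The third theorem of \cite{HK}, on structure sheaves, is independent of the other two and is not discussed here. Statement numbers in \cite{HK} refer to the arXiv version.

\section{Triangulated categories and dg-algebras}\label{sec:prelim}

\subsection{Conventions}

We work over an algebraically closed field $\kk$. Algebraic closedness is used only for the last sentence of Theorem~\ref{main:tree}. Algebras and their morphisms are unital, differentials have degree $1$, and a graded algebra is regarded as a dg-algebra with zero differential. Two dg-algebras are \emph{quasi-isomorphic} if a zigzag of quasi-isomorphisms joins them. We write $\D(B)$ for the derived category of right dg-modules over $B$, and $\D(B)^c$ for its compact objects.

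All objects lie in a $\kk$-linear, idempotent complete triangulated category $\cT$ with a dg-enhancement. This includes the cocomplete case, since idempotents split in a triangulated category with countable direct sums \cite[Prop.~3.2]{BN}.

\subsection{From formality to equivalences}

The passage from algebras to categories is the following standard result.

\begin{theorem}[{Keller \cite[\S\S4--6]{Keller}, \cite[Thm.~3.8]{KellerICM}}]\label{thm:keller}
Let $E\in\cT$, and let $A$ be a dg-algebra quasi-isomorphic to $\End^\bullet(E)$. Then $\genby{E}\cong\D(A)^c$. If $\cT$ is cocomplete and $E$ is compact, then the smallest triangulated subcategory containing $E$ and closed under direct sums is equivalent to $\D(A)$.
\end{theorem}

\subsection{Lifting idempotents}

The dg-algebra $\bigoplus_{i,j}\Hom^\bullet(P_i,P_j)$ comes with orthogonal idempotents, the identities of the $P_i$. The next lemma serves only to put an arbitrary dg-algebra in the same position. It is not needed for the equivalences in Theorems~\ref{main:single} and~\ref{main:tree}.

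\begin{lemma}\label{lem:idempotents}
Let $B$ be a dg-algebra, and let $e_1,\dots,e_m\in\Ho^0(B)$ be orthogonal idempotents with sum $1$. After replacing $B$ by a quasi-isomorphic dg-algebra, the $e_i$ are represented by orthogonal idempotent cocycles with sum $1$.
\end{lemma}

\begin{proof}
Idempotents split in $\D(B)$. So there are homotopically projective modules $M_i$ and a homotopy equivalence $\varphi\colon B\to M=\bigoplus_iM_i$ under which $e_i$ corresponds to the projection onto $M_i$. Let $C$ be the cone of $\varphi$, and let $U\subset\End^\bullet(C)$ consist of the endomorphisms preserving the submodule $M$. The natural maps
\[
B\cong\End^\bullet(B[1])\longleftarrow U\longrightarrow\End^\bullet(M)
\]
are surjective, with kernels $\Hom^\bullet(C,M)$ and $\Hom^\bullet(B[1],C)$. These are acyclic because $C$ is contractible. Thus both maps are quasi-isomorphisms, and the resulting isomorphism on $\Ho^0$ is conjugation by $\varphi$. Replace $B$ by $\End^\bullet(M)$.
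\end{proof}

\section{Free models of dg-algebras}\label{sec:criterion}

\subsection{Graded quivers}

Let $\Gamma$ be a quiver with vertices $1,\dots,m$ whose arrows have integer degrees. Its path algebra $\kk\Gamma$ is graded, the trivial paths are denoted by $e_i$, and paths compose from right to left. A \emph{loop} is an arrow from a vertex to itself.

For a graded space $X$ on which the $e_i$ act from both sides, put $X_{ij}=e_jXe_i$. The homogeneous elements of $X_{ij}$ are called \emph{pure}, and are said to go \emph{from $i$ to $j$}. An element of a path algebra \emph{involves} a path if that path has non-zero coefficient in it.

We shall add arrows to $\Gamma$, possibly infinitely many, and call them \emph{new}. A path is \emph{mixed} if it has length at least two and contains a new arrow.

\subsection{A criterion for intrinsic formality}

\begin{proposition}\label{prop:criterion}
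Let $\pi\colon\kk\Gamma\to A$ be a surjection of graded algebras with kernel $I$. Suppose that there are real numbers $r_{ij}$ with the following properties.
\begin{enumerate}
\item[(a)] Each $I_{ij}$ is concentrated in degrees $\ge r_{ij}$.
\item[(b)] Whenever arrows are added to $\Gamma$ so that, for all $i,j$, the new arrows from $i$ to $j$ have degree $\ge r_{ij}-1$, every mixed path from $i$ to $j$ has a degree $q$ with $q\ge r_{ij}$ and $A_{ij}^q=0$.
\end{enumerate}
Then $A$ is intrinsically formal.
\end{proposition}

\begin{proof}
Let $B$ be a dg-algebra with $\Ho^*(B)=A$. By Lemma~\ref{lem:idempotents}, we may regard the $e_i$ as orthogonal idempotent cocycles of $B$ with sum $1$. We construct quasi-isomorphisms
\[
B\xleftarrow{\ f\ }F\xrightarrow{\ g\ }A .
\]

\emph{Step 1: the model.} Let $F_0=\kk\Gamma$ with zero differential. Define $f\colon F_0\to B$ by sending $e_i$ to $e_i$, and each arrow $\alpha$ from $i$ to $j$ to a cocycle in $B_{ij}$ representing $\pi(\alpha)$.

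Given $f\colon F_s\to B$, choose pure cocycles $z\in F_s$ whose classes form a basis of the kernel of $\Ho^*(F_s)\to A$. For each $z$, say from $i$ to $j$, add an arrow $w_z$ from $i$ to $j$ of degree $\deg z-1$. Put $dw_z=z$, and let $f(w_z)\in B_{ij}$ be a homogeneous element with differential $f(z)$. This defines a dg path algebra $F_{s+1}\supset F_s$ and an extension of $f$ to it.

Let $F=\bigcup_sF_s$. Then $f\colon F\to B$ is surjective on cohomology because $\pi$ is surjective. It is injective on cohomology because a cocycle of $F_s$ with exact image becomes exact in $F_{s+1}$.

\emph{Step 2: every cocycle of $F$ lies in $F_0$ or involves a mixed path.} Let $x\in F_{s+1}$ be a cocycle involving no mixed path. Then $x=y+\sum_z\lambda_zw_z$, where $y\in F_s$ and the $w_z$ are the arrows added to $F_s$. From $dx=0$ we get $\sum_z\lambda_z[z]=0$ in $\Ho^*(F_s)$. So all $\lambda_z$ vanish and $x\in F_s$. Repeating this gives $x\in F_0$.

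\emph{Step 3: the new arrows from $i$ to $j$ have degree $\ge r_{ij}-1$.} Assume this for the arrows of $F_s$, and let $z\in(F_s)_{ij}$ be one of the chosen cocycles. By Step~2, either $z\in F_0$, in which case $z\in I$, or $z$ involves a mixed path of $F_s$. By (a) or (b), respectively, $\deg z\ge r_{ij}$. Hence the bound holds for $F_{s+1}$.

\emph{Step 4: the map to $A$.} Let $g\colon F\to A$ be the morphism of graded algebras which equals $\pi$ on $F_0$ and vanishes on the new arrows. We claim that
\[
g(x)=[f(x)]\qquad\text{for every cocycle }x\in F .
\]
We may assume that $x$ is pure, say of degree $q$ from $i$ to $j$. If $x\in F_0$, both sides equal $\pi(x)$. Otherwise $x$ involves a mixed path. Then both sides lie in $A_{ij}^q$, which is zero by Step~3 and (b).

Applied to coboundaries, the claim gives $g\circ d=0$, so $g$ is a morphism of dg-algebras. The claim then says that $\Ho^*(g)=\Ho^*(f)$, so $g$ is a quasi-isomorphism.
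\end{proof}

\section{$\IP$-objects}\label{sec:single}

\begin{definition}
Let $n,k\ge1$. An object $P\in\cT$ is \emph{$\IP^n[k]$-like} if $\End^*(P)\cong\kk[t]/t^{n+1}$ with $\deg t=k$. It is a \emph{$\IP^n[k]$-object} if, moreover, there is an isomorphism
\[
\Hom(P,X)\cong\Hom(X,P[nk])^\vee
\]
natural in $X$.
\end{definition}

By naturality, this isomorphism sends $a$ to the functional $b\mapsto\tau(b\circ a)$, where $\tau$ is the image of $\mathrm{id}_P$. In particular:
\begin{equation}\label{eq:CY}
\text{for every non-zero $a\colon P\to X$ there is $b\colon X\to P[nk]$ with $b\circ a\ne0$.}
\end{equation}
This is all we use of the Calabi--Yau property.

\begin{proof}[Proof of Theorem~\ref{main:single}]
Let $\Gamma$ consist of one loop $t$, and put $r=(n+1)k$. Then $I=(t^{n+1})$ satisfies (a). New arrows have degree at least $r-1$, and all arrows have degree at least $1$. So mixed paths have degree at least $r$, while $A$ vanishes above degree $nk<r$. This is (b). Now apply Proposition~\ref{prop:criterion} and Theorem~\ref{thm:keller}.
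\end{proof}

\section{Configurations of $\IP$-objects}\label{sec:config}

Let $Q$ be a simple graph with vertices $1,\dots,m$. Objects $P_1,\dots,P_m$ form a \emph{$Q$-configuration} if, for $i\neq j$, the dimension of $\Hom^*(P_i,P_j)$ is one for adjacent vertices and zero for the others.

Suppose that the $P_i$ are $\IP^n[k]$-like, and put $A=\End^*(\bigoplus_iP_i)$, so that $A_{ij}=\Hom^*(P_i,P_j)$. Choose generators $t_i\in A_{ii}$ of degree $k$. For adjacent $i,j$, choose a non-zero $a_{ij}\in A_{ij}$ and denote its degree by $h_{ij}$. Let $\Gamma$ be the quiver with the loops $t_i$ and the arrows $a_{ij}$. Since the $t_i^l$ with $0\le l\le n$ and the $a_{ij}$ form a basis of $A$, the natural map $\pi\colon\kk\Gamma\to A$ is surjective.

\subsection{Formality of configurations}

\begin{proposition}\label{prop:config}
Let $P_1,\dots,P_m$ be a $Q$-configuration of $\IP^n[k]$-like objects with $k\ge2$ and $nk\ge3$. Suppose that there are real numbers $h\ge nk/2$ and $s_1,\dots,s_m$ such that
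\[
h_{ij}=h+s_j-s_i\qquad\text{for all adjacent }i,j .
\]
Then $A$ is intrinsically formal.
\end{proposition}

\begin{proof}
To an element of degree $q$ from $i$ to $j$, assign the \emph{weight} $q+s_i-s_j$. Weights add under composition, $t_i$ has weight $k$, and $a_{ij}$ has weight $h$. Conditions (a) and (b) only compare degrees for fixed $i$ and $j$, so we may check them with weights in place of degrees. We take
\[
r_{ii}=nk,\qquad r_{ij}=h+\tfrac32\quad(i\ne j).
\]
New loops then have weight at least $nk-1\ge2$, and new non-loops have weight at least $h+\frac12$. As $k\ge2$ and $h\ge\frac32$, every arrow has weight at least $\frac32$, and every non-loop has weight at least $h$.

Let $i\ne j$. A path from $i$ to $j$ of length at least two contains a non-loop and a further arrow, so its weight is at least $h+\frac32$. This gives (b), since $A_{ij}$ is concentrated in weight $h$. It also gives (a): the only possible path in $\Gamma$ of smaller weight is $a_{ij}$, which is non-zero in $A$.

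Let $i=j$. A closed path containing one non-loop contains a second. As $2h\ge nk$, the closed paths in $\Gamma$ of weight less than $nk$ are the $t_i^l$ with $l<n$. They are linearly independent in $A$, which gives (a). A closed mixed path contains either a new loop and a further arrow, or a new non-loop and a further non-loop. Its weight is therefore at least
\[
(nk-1)+\tfrac32\qquad\text{or}\qquad(h+\tfrac12)+h .
\]
Both numbers exceed $nk$, the top weight of $A_{ii}$. This gives (b), and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{remark}
With all $s_i=0$, this yields \cite[Prop.~4.3]{HK} without its hypotheses $h\le nk$ and $\gcd(k,h)>1$.
\end{remark}

\subsection{Trees}

\begin{proof}[Proof of Theorem~\ref{main:tree}]
Let $i,j$ be adjacent. Applying \eqref{eq:CY} to $a_{ij}$ gives
\[
h_{ij}+h_{ji}=nk,\qquad a_{ji}a_{ij}=c_{ij}t_i^n\quad\text{with }c_{ij}\in\kk^\times .
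\]
Put $h=nk/2$ and choose a root of $Q$. Set $s_i=0$ at the root, and $s_j=s_i+h_{ij}-h$ whenever $j$ is a child of $i$. Then $h_{ij}=h+s_j-s_i$ holds in both directions along every edge. By Proposition~\ref{prop:config}, $A$ is intrinsically formal, and Theorem~\ref{thm:keller} gives the equivalence.

It remains to see that the category depends only on $Q$, $n$ and $k$. Shifting the $P_i$ does not change the category, so we may assume that $h_{ij}=0$ and $h_{ji}=nk$ whenever $j$ is a child of $i$. We have $t_ja_{ij}=a_{ij}t_i=0$ for degree reasons, and $a_{jl}a_{ij}=0$ for $l\ne i$ because $Q$ contains no triangle. Thus $A$ is determined by $Q$, $n$, $k$ and the $c_{ij}$. Go through the edges in order of their distance from the root. At the edge from $i$ to its child $j$, rescale $a_{ij}$ so that $c_{ij}=1$, and then rescale $t_j$, using an $n$-th root, so that $c_{ji}=1$. The earlier edges are not affected. In the end all $c_{ij}$ equal $1$.
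\end{proof}

\subsection{Spherelike objects on arbitrary graphs}

For $n=1$ the degrees $h_{ij}$ may vary more freely. The bound below is the one of Halperin and Stasheff for highly connected spaces \cite[Cor.~5.16]{HS}.

\begin{proposition}\label{prop:spherelike}
Let $P_1,\dots,P_m$ be a $Q$-configuration of $\IP^1[k]$-like objects with $(k+2)/3\le h_{ij}\le k$ for all adjacent $i,j$. Then $A$ is intrinsically formal.
\end{proposition}

\begin{proof}
Put $h=(k+2)/3$, so that $1\le h\le k$, and take $r_{ij}=2h$ for all $i,j$. The paths of length at most one form a basis of $A$, and longer paths in $\Gamma$ have degree at least $2h$. This gives (a). New arrows have degree at least $2h-1\ge h$. So mixed paths have degree at least $3h-1=k+1$, which is at least $2h$ and exceeds the top degree $k$ of $A$. This gives (b).
\end{proof}

In \cite[Prop.~4.4]{HK}, intrinsic formality is asserted for $k\ge4$ and $\lfloor k/2\rfloor\le h_{ij}\le k$. For $k\ne5$ this follows from Proposition~\ref{prop:spherelike}. For $k=5$ it is false; the inequality $2h+2p<2ph+h$ used in its proof fails at $(h,p)=(2,1)$.

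\begin{example}
Let $Q$ be the triangle with vertices $1,2,3$. Let $B$ have a basis consisting of the $e_i$, loops $t_i$ of degree $5$, elements $a_{ij}$ of degree $2$ for $i\ne j$, and two elements $u,v$ from $1$ to $3$ of degrees $3$ and $4$. Put
\[
du=v,\qquad a_{23}a_{12}=v,\qquad a_{31}u=t_1 .
\]
All other differentials of basis elements, and all other products of basis elements of positive degree, are zero. Since $v$ and $t_1$ are closed and annihilate every element of positive degree, $B$ is a dg-algebra.

The modules $e_iB\in\D(B)$ form a $Q$-configuration of $\IP^1[5]$-like objects with all $h_{ij}=2$ and with $A=\Ho^*(B)$. The Massey product $\langle a_{31},a_{23},a_{12}\rangle$ equals $\pm t_1$, and it has no indeterminacy because $A^3=0$. Hence $B$ is not quasi-isomorphic to $A$.
\end{example}

This does not affect the statement of \cite[Thm.~B]{HK}: trees of $5$-spherical objects are covered by Theorem~\ref{main:tree}.

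\end{document}
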